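\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{The orbits of maximal subgroups of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savchuk proved that the stabilizer in Thompson's group $F$ of any point of $(0,1)$ is a maximal subgroup. Golan later constructed a maximal subgroup of infinite index which is transitive on the dyadic fractions, and asked whether there is one which has the same orbits as $F$ on the entire interval.

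We prove that there is not. In fact, every maximal subgroup of infinite index is intransitive on continuum many orbits of $F$, and is therefore the stabilizer of a countable subset of $(0,1)$. If it is finitely generated, then it is the stabilizer of a set of rational numbers. On the other hand, given any countable family of orbits of $F$, we construct a maximal subgroup of infinite index which is transitive on each of them. The main result extends to all finitely generated Bieri--Strebel groups of the interval $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. Its maximal subgroups of finite index come from the abelianization $\Z^2$. The study of those of infinite index began with Savchuk \cite{Sav}, who proved that the stabilizer of every point of $(0,1)$ is maximal and asked whether there are others. Golan and Sapir \cite{GS} found one which fixes no point of $(0,1)$, and further examples were given in \cite{AN,G-gen,G-max}.

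One of these examples acts transitively on the dyadic fractions in $(0,1)$ \cite[Lemma 10.15]{G-gen}, so it is not the stabilizer of any set of dyadic fractions. Golan observed that it is nevertheless intransitive on the orbit of $\frac13$, and posed the following problem \cite[Problem 12.4]{G-gen}: \emph{is there a maximal subgroup of infinite index in $F$ whose orbits on $[0,1]$ are exactly the orbits of $F$?} In this paper we solve this problem.

\begin{definition}
Let $H\leq G$ be groups of homeomorphisms of $[0,1]$. An orbit of $G$ \emph{splits} under $H$ if it contains more than one orbit of $H$.
\end{definition}

The next lemma shows that the problem asks whether some maximal subgroup of infinite index fails to be a set stabilizer.

\begin{lemma}\label{lem:stab}
A maximal subgroup $M$ of $F$ is the stabilizer of a subset of $[0,1]$ if and only if some orbit of $F$ splits under $M$. In that case, $M$ is the stabilizer of each of its orbits inside that orbit of $F$.
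\end{lemma}

\begin{proof}
If no orbit splits, then every $M$-invariant set is $F$-invariant. If $Y$ is an orbit of $M$ but not of $F$, then the stabilizer of $Y$ is a proper subgroup of $F$ containing $M$.
\end{proof}

Our main result is the following criterion for generating $F$.

\begin{theorem}\label{thm:F}
A subgroup $H$ of $F$ is equal to $F$ if and only if it satisfies the following two conditions.
\begin{enumerate}
\item $H[F,F]=F$.
\item Fewer than continuum many orbits of $F$ on $[0,1]$ split under $H$.
\end{enumerate}
\end{theorem}

A maximal subgroup which contains the derived subgroup has prime index. Hence every maximal subgroup of infinite index satisfies Condition (1), and the answer to Golan's problem is negative.

\begin{corollary}\label{cor:max}
Let $M$ be a maximal subgroup of infinite index in $F$. Then continuum many orbits of $F$ split under $M$. In particular, $M$ is the stabilizer of a countable subset of $(0,1)$.
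\end{corollary}

The closest earlier results concern the \emph{closure} $\Cl(H)$ of a subgroup $H$, that is, the group of all elements of $F$ which agree piecewise with elements of $H$. Golan proved that $H=F$ if and only if $H[F,F]=F$ and $[F,F]\leq\Cl(H)$, and that every maximal subgroup of infinite index is equal to its closure \cite[Theorems 1.3 and 1.1]{G-max}. More recently, she proved that $[F,F]\leq\Cl(H)$ always implies $[F,F]\leq H$ \cite{G-core}. These criteria require $H$ to realize all the one-sided germs of $F$ in $(0,1)$. Theorem \ref{thm:F} makes no assumption on these germs, and it allows countably many orbits to be ignored. Since $H$ and $\Cl(H)$ have the same orbits, it implies the two results of \cite{G-max}. They are not used in its proof.

For finitely generated subgroups it is enough to look at rational numbers.

\begin{theorem}\label{thm:rational}
Let $H$ be a finitely generated proper subgroup of $F$ with $H[F,F]=F$. Then infinitely many orbits of rational numbers split under $H$. In particular, every finitely generated maximal subgroup of infinite index in $F$ is the stabilizer of a set of rational numbers.
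\end{theorem}

Thus a finite set generates $F$ if and only if it generates the abelianization and the subgroup it generates is transitive on every $F$-orbit of rational numbers.

The next theorem shows that maximal subgroups can come very close to having the same orbits as $F$.

\begin{theorem}\label{thm:sharp}
The following assertions hold.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a maximal subgroup $M$ of infinite index in $F$ such that the union of the orbits which split under $M$ has Hausdorff dimension less than $\varepsilon$.
\item For every countable set $E\subseteq[0,1]$ there is a maximal subgroup $M$ of infinite index in $F$ such that no orbit which meets $E$ splits under $M$.
\end{enumerate}
\end{theorem}

By Part (1), a null set of orbits cannot be ignored in Theorem \ref{thm:F}. By Part (2), finite generation cannot be dropped from Theorem \ref{thm:rational}, even if the rationals are replaced by a larger countable set.

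We prove Theorem \ref{thm:F} for a wider class of groups. Let $\PL$ be the group of all increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, and let $\pi\colon\PL\to\R^2$ be the homomorphism
$$\pi(f)=(\log_2f'(0^+),\log_2f'(1^-)).$$

\begin{definition}\label{def:adm}
A finitely generated subgroup $G$ of $\PL$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] Every orbit of $G$ in $(0,1)$ is dense.
\item[(A2)] The image $\pi(G)$ is \emph{rectangular}, that is, $\pi(G)=A_0\times A_1$ for some subgroups $A_0,A_1\leq\R$.
\item[(A3)] If $f\in\PL$ agrees near each point of $[0,1]$ with some element of $G$, then $f\in G$.
\end{enumerate}
\end{definition}

The group $F$ is admissible. So is every non-trivial finitely generated Bieri--Strebel group $G([0,1];A,P)$, where $P\leq\R_{>0}$ is the group of slopes and the breakpoints lie in a $\Z[P]$-module $A\subseteq\R$ containing $1$ (see \cite[Chapter A]{BS}). These include the Higman--Thompson groups $F_n$ and Stein's groups.

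\begin{theorem}\label{thm:general}
Let $G$ be an admissible group and let $H\leq G$. Then $H=G$ if and only if $H[G,G]=G$ and fewer than continuum many orbits of $G$ split under $H$.
\end{theorem}

Corollary \ref{cor:max} therefore holds for every admissible group. Property (A2) cannot be omitted. For subgroups of finite index in $F$, it is exactly what decides the answer to Golan's problem.

\begin{theorem}\label{thm:index}
Let $K$ be a subgroup of finite index in $F$. Then $K$ has a maximal subgroup of infinite index with the same orbits as $K$ on $[0,1]$ if and only if $\pi(K)$ is not rectangular.
\end{theorem}

Let us outline the proof of Theorem \ref{thm:general}. Suppose that few orbits split under a maximal subgroup $M$ with $M[G,G]=G$. We find an element of $G$ which agrees locally with elements of $M$ at all points but one. By maximality, every element of $G$ then has only finitely many such exceptional points. Summing over them gives homomorphisms from $G$ to abelian groups which vanish on $M$. One of them is non-trivial, which is impossible.

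These homomorphisms are versions of the index of a commensurated set and of the classical transfer. Sums of germs over finitely many singular points were used by Belk, Hyde and Matucci \cite{BHM} to compute abelianizations. Section \ref{sec:local} follows the pattern of Golan's argument for $F$ in \cite[Section 7]{G-gen} and uses standard dynamical arguments (compare \cite{BMRT}). The subgroups in Section \ref{sec:col} are defined by tree automata, as in \cite{G-gen,G-max}. The use of an associated semigroup comes from the theory of diagram groups of Guba and Sapir \cite{GuSa}; see also \cite{G-fin}.

\section{Preliminaries}

Functions are composed from right to left, and $[f,g]=fgf^{-1}g^{-1}$. An \emph{orbital} of $f\in\PL$ is a connected component of the set of points moved by $f$. If $(d,d')$ is an orbital of $f$, then suitable powers of $f$ move any compact subset of $(d,d')$ arbitrarily close to $d$.

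\subsection{The group $F$ and pairs of branches}

We refer to \cite{CFP} for the following facts. For a finite binary word $u$, let $[u]$ be the closed interval of all numbers with a binary expansion beginning with $u$. An element $f\in F$ \emph{has the pair of branches} $u\to v$ if it maps $[u]$ linearly onto $[v]$. In that case $f(.u\omega)=.v\omega$ for every infinite word $\omega$.

A \emph{tree diagram} of $f$ is a list of pairs of branches $u_1\to v_1,\dots,u_n\to v_n$ of $f$, where the words $u_i$, and likewise the words $v_i$, are the leaves of a finite full binary tree, from left to right. Every element of $F$ has a tree diagram. A tree diagram can be \emph{expanded} by replacing a pair $u\to v$ with the pairs $u0\to v0$ and $u1\to v1$.

The map $\pi\colon F\to\Z^2$ is onto and its kernel is $[F,F]$. The group $[F,F]$ is infinite and simple, so it lies in every subgroup of finite index in $F$.

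Let $\B'$ be the set of finite binary words in which both digits occur. For all $u,v\in\B'$, some element of $[F,F]$ has the pair of branches $u\to v$. Two points $x,y\in(0,1)$ lie in the same orbit of $F$ if and only if $x=.u\omega$ and $y=.v\omega$ for some $u,v\in\B'$ and some infinite word $\omega$. If $x$ is dyadic, either of its two expansions can be used here.

Let $H\leq F$. As in \cite{G-spread}, we write $u\sim_Hv$ if an element of $H$ has the pair of branches $u\to v$. This is an equivalence relation, and $u\sim_Hv$ implies $uw\sim_Hvw$ for every finite word $w$. A non-empty word is \emph{primitive} if it is not a proper power.

\subsection{Singular points}

Let $H\leq\PL$ and $g\in\PL$. A point $x\in[0,1]$ is \emph{$H$-regular} for $g$ if $g$ agrees with an element of $H$ on a neighborhood of $x$ in $[0,1]$. Otherwise it is \emph{$H$-singular}. The set $\Sing_H(g)$ of $H$-singular points is closed, and
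\begin{equation}\label{eq:sing}
\begin{split}
\Sing_H(g^{-1})&=g(\Sing_H(g)),\\
\Sing_H(fg)&\subseteq\Sing_H(g)\cup g^{-1}(\Sing_H(f)).
\end{split}
\end{equation}
If $H\leq G\leq\PL$ and $H[G,G]=G$, then $\pi(H)=\pi(G)$. In that case $0$ and $1$ are $H$-regular for every $g\in G$.

For $G\leq\PL$, let $G_c=G\cap\ker\pi$. This is the subgroup of elements which are the identity near $0$ and near $1$. If $G$ is admissible, then both factors of $\pi(G)=A_0\times A_1$ are non-trivial. Otherwise a finite generating set would fix a neighborhood of an endpoint, contrary to (A1).

\section{Subgroups with no singular points}\label{sec:local}

In this section we show that a subgroup which realizes all the germs of an admissible group, and maps onto its abelianization, is the whole group.

\begin{lemma}\label{lem:dyn}
Let $H\leq\PL$. Assume that every orbit of $H$ in $(0,1)$ is dense and that $\pi(H)=A_0\times A_1$, where $A_0$ and $A_1$ are non-trivial. Let $C\subseteq(0,1)$ be a compact interval.
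\begin{enumerate}
\item For every non-empty open set $U\subseteq(0,1)$ there is $h\in H$ such that $h(C)\subseteq U$.
\item If $0<a<y<x<1$, then there is $k\in H$ which is the identity on $[x,1]$ and satisfies $k(y)<a$.
\item Every element of $H$ agrees on $C$ with an element of $H_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a compact interval in $(0,1)$ \emph{small} if it satisfies the assertion. Subintervals and $H$-translates of small intervals are small.

Choose $b\in H$ with $\pi(b)=(0,\beta)$, where $\beta\neq0$, and let $(d,d')$ be its leftmost orbital. Then $d>0$. Every compact interval in $(d,d')$ is small. Indeed, since the orbit of $d$ is dense, some neighborhood of $d$ can be mapped into $U$, and a power of $b$ maps the interval into that neighborhood. As all orbits are dense, every point of $(0,1)$ lies in the interior of a small interval.

For $y\in(0,1)$ let
$$\phi(y)=\sup\{x\mid [y,x]\text{ is small}\}\in(y,1].$$
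Then $\phi(h(y))=h(\phi(y))$ for all $h\in H$. Suppose that $\phi(y)<1$ for every $y$. The points $y_n=\phi^n(d)$ form an increasing sequence of fixed points of $b$. Since $b'(1^-)\neq1$, their limit $y_*$ is less than $1$. Take a small interval $[p,q]$ with $p<y_*<q$. For large $n$ we have $y_n\geq p$, and so $y_{n+1}=\phi(y_n)\geq q>y_*$, a contradiction.

Hence $\phi(y)=1$ for some $y$. Then $\phi=1$ on the orbit of $y$, which accumulates at $0$. Therefore every compact interval in $(0,1)$ is small.

(2) Choose $e\in H$ with $\pi(e)=(\alpha,0)$, where $\alpha\neq0$. It has an orbital $(0,c)$, and it is the identity on some interval $[c',1]$ with $c\leq c'<1$. By (1), there is $h\in H$ such that $h([\frac c2,c'])\subseteq(y,x)$. The element $heh^{-1}$ is the identity on $[x,1]$, and its orbital $(0,h(c))$ contains $y$. A suitable power of it is the required element.

(3) Let $h\in H$ and $\pi(h)=(\alpha,\beta)$. Choose $e_0,e_1\in H$ with $\pi(e_0)=(\alpha,0)$ and $\pi(e_1)=(0,\beta)$. The element $e_0$ is the identity on some interval $[c,1]$ with $0<c<1$. After conjugating it by an element which moves $c$ to the left of $C$, we can assume that $e_0$ is the identity on $C$. Similarly, we can assume that $e_1$ is the identity on $C$. Then $he_0^{-1}e_1^{-1}$ lies in $H_c$ and agrees with $h$ on $C$.
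\end{proof}

\begin{proposition}\label{prop:local}
Let $G$ be admissible and let $H\leq G$ satisfy $H[G,G]=G$. If $\Sing_H(g)=\emptyset$ for every $g\in G$, then $H=G$.
\end{proposition}

\begin{proof}
The groups $H$ and $G$ have the same orbits and the same image under $\pi$. Hence Lemma \ref{lem:dyn} applies to both.

First, we show that every $g\in G$ agrees with an element of $H$ on any given compact interval in $(0,1)$. Fix $a\in(0,1)$. Let $t_*$ be the supremum of all $t$ such that $g$ agrees on $[a,t]$ with an element of $H$. Since $a$ is regular, $t_*>a$. Suppose that $t_*<1$. Choose $h_2\in H$ which agrees with $g$ on an interval $[y,z]$, where $a<y<t_*<z$. Choose $x\in(y,t_*)$ and $h_1\in H$ which agrees with $g$ on $[a,x]$. Then $r=h_1^{-1}h_2$ is the identity on $[y,x]$.

Let $k$ be given by Lemma \ref{lem:dyn}(2). The element $krk^{-1}$ is the identity on $[k(y),x]\supseteq[a,x]$, and it agrees with $r$ on $[x,1]$. Hence $h_1krk^{-1}$ agrees with $g$ on $[a,z]$, contrary to the choice of $t_*$. Thus $t_*=1$, as required.

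Next, we show that $N=[G_c,G_c]$ is contained in $H$. Let $f,g\in G_c$, and let $C\subseteq(0,1)$ be a compact interval outside of which both are the identity. By the first step and Lemma \ref{lem:dyn}(3), some $f_1\in H_c$ agrees with $f$ on $C$. Let $C_1\supseteq C$ be a compact interval in $(0,1)$ outside of which $f_1$ is the identity, and let $g_1\in H$ agree with $g$ on $C_1$. The element $g^{-1}g_1$ is the identity on $C_1$, so it commutes with $f_1$. The element $f^{-1}f_1$ is the identity on $C$, so it commutes with $g$. Therefore
$$[f,g]=[f_1,g]=[f_1,g_1]\in H.$$

Finally, let $f\in G_c$ and $g\in G$. By Lemma \ref{lem:dyn}(3), some $g'\in G_c$ agrees with $g$ on all the orbitals of $f$, so that $gfg^{-1}=g'fg'^{-1}$. Hence $G_c/N$ is central in $G/N$. Since $[G,G]\leq G_c$, we have $G=HG_c$. It follows that $[G,G]\leq[H,H]N\leq H$, and so $G=H[G,G]=H$.
\end{proof}

\section{Preliminary lemmas}

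Throughout this section, $G$ is an admissible group and $H$ is a subgroup such that $H[G,G]=G$.

\begin{lemma}\label{lem:isolated}
Assume that fewer than continuum many orbits of $G$ split under $H$. Then for every $g\in G$ the set $\Sing_H(g)$ is empty or has an isolated point.
\end{lemma}

\begin{proof}
Let $Z$ be the set of endpoints of orbitals of elements of $G$. It is countable. Suppose that $x\notin Z$ and that the orbit of $x$ does not split. Then $g(x)=h(x)$ for some $h\in H$. The element $h^{-1}g$ fixes $x$, and since $x\notin Z$ it fixes a neighborhood of $x$ pointwise. Thus $x$ is $H$-regular for $g$.

Every orbit of $G$ is countable, so the closed set $\Sing_H(g)$ has fewer than continuum many points. A non-empty closed subset of $[0,1]$ without isolated points has continuum many points.
\end{proof}

\begin{lemma}\label{lem:one}
Let $g\in G$ and let $x$ be an isolated point of $\Sing_H(g)$. Then there is $f\in G$ which agrees with $g$ near $x$ and satisfies $\Sing_H(f)=\{x\}$.
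\end{lemma}

\begin{proof}
The points $0$ and $1$ are regular. Hence we can choose $0<a<x<b<1$ such that $x$ is the only point of $\Sing_H(g)$ in $[a,b]$. Let $h_1,h_2\in H$ agree with $g$ near $a$ and near $b$, respectively. Define $f$ to be $h_1$ on $[0,a]$, $g$ on $[a,b]$ and $h_2$ on $[b,1]$. Then $f\in\PL$. It agrees with $g$ near $x$, and with an element of $H$ near each other point. By (A3), $f\in G$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:transfer}
If $\Sing_H(g)$ is finite for every $g\in G$, then $\Sing_H(g)$ is empty for every $g\in G$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lem:one}, there are $f\in G$ and $x\in(0,1)$ with $\Sing_H(f)=\{x\}$. Since $H[G,G]=G$, a homomorphism from $G$ to an abelian group which vanishes on $H$ is trivial. We use this twice.

First, we show that $H$ and $G$ have the same orbits. Let $Y$ be an orbit of $H$, with indicator function $1_Y$. For $g\in G$ let
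$$\iota_Y(g)=\sum_{y\in[0,1]}\bigl(1_Y(g(y))-1_Y(y)\bigr).$$
The summand vanishes when $y$ is $H$-regular for $g$, so the sum is finite. Writing
$$1_Y(g_1g_2(y))-1_Y(y)=\bigl(1_Y(g_1g_2(y))-1_Y(g_2(y))\bigr)+\bigl(1_Y(g_2(y))-1_Y(y)\bigr),$$
we see that $\iota_Y\colon G\to\Z$ is a homomorphism. It vanishes on $H$, so it is trivial.

Suppose that $y\in Y$ and $g(y)\notin Y$ for some $g\in G$. Then $y$ is singular for $g$. By Lemma \ref{lem:one}, there is $g'\in G$ with $g'(y)=g(y)$ and $\Sing_H(g')=\{y\}$. But then $\iota_Y(g')=-1$, a contradiction. Hence $Y$ is an orbit of $G$.

Now let $Y$ be the orbit of $x$. For each $y\in Y$ choose $h_y\in H$ with $h_y(x)=y$. Let $\Gamma$ be the group of two-sided germs at $x$ of the elements of $G$ which fix $x$, and let $\Lambda\leq\Gamma$ be the corresponding group for $H$. Such a germ is determined by its two one-sided slopes, so $\Gamma$ is abelian. We write $\Gamma/\Lambda$ additively.

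For $g\in G$ and $y\in Y$, let $\delta(g,y)\in\Gamma/\Lambda$ be the class of the germ of $h_{g(y)}^{-1}gh_y$. Then $\delta(g,y)=0$ if and only if $y$ is $H$-regular for $g$. Moreover,
$$\delta(g_1g_2,y)=\delta(g_1,g_2(y))+\delta(g_2,y).$$
Hence the finite sum
$$\sigma(g)=\sum_{y\in Y}\delta(g,y)$$
defines a homomorphism $G\to\Gamma/\Lambda$. It vanishes on $H$, so it is trivial. However, $\sigma(f)=\delta(f,x)\neq0$, a contradiction.
\end{proof}

\section{Proof of the main result}

We now prove Theorem \ref{thm:general}, of which Theorem \ref{thm:F} is a special case.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The conditions are clearly necessary. Suppose that they hold for a proper subgroup $H$. Since $G$ is finitely generated, $H$ is contained in a maximal subgroup $M$, and both conditions hold for $M$.

By Proposition \ref{prop:local}, $\Sing_M(g)\neq\emptyset$ for some $g\in G$. By Lemmas \ref{lem:isolated} and \ref{lem:one}, there is an element $f\in G$ with exactly one $M$-singular point. Let
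$$M^+=\{g\in G\mid\Sing_M(g)\text{ is finite}\}.$$
By \eqref{eq:sing}, $M^+$ is a subgroup of $G$. It contains $M$ and $f$, and $f\notin M$. Hence $M^+=G$. Lemma \ref{lem:transfer} now gives $\Sing_M(f)=\emptyset$, a contradiction.
\end{proof}

For Theorem \ref{thm:rational} we use two facts about non-empty words \cite{LS}. Two words commute if and only if they are powers of the same primitive word. If $w$ and $w'$ do not commute and $k,l\geq2$, then $w^kw'^l$ is primitive.

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $X$ be a finite generating set of $H$ which is closed under inversion. Choose $L$ such that for every word $u$ of length at least $L$, every element of $X$ has a pair of branches of the form $u\to v$.

Suppose first that some class of $\sim_H$ contains only words of length at least $L$, and let $u$ be a shortest word in it. By induction on word length in $X$, every $h\in H$ has a pair of branches $u\to v$, and $|v|\geq|u|$. If $h$ maps an interior point of $[u]$ to an interior point of $[u]$, it follows that $h([u])\subseteq[u]$. The same applies to $h^{-1}$, so $h$ is the identity on $[u]$. Thus distinct interior points of $[u]$ lie in distinct orbits of $H$. Since every orbit of $F$ in $(0,1)$ is dense, all these orbits split.

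We can therefore assume that $\sim_H$ has finitely many classes. By Theorem \ref{thm:F}, some orbit of irrational numbers splits. Hence there are $u,v\in\B'$ and an infinite word $\omega$, not eventually periodic, such that $.u\omega$ and $.v\omega$ lie in different orbits of $H$. For every prefix $w$ of $\omega$, the classes of $uw$ and $vw$ are distinct. Some pair of classes occurs for infinitely many $w$. After moving a prefix of $\omega$ into $u$ and $v$, we can write $\omega=w_1w_2\cdots$, where the words $w_i$ are non-empty and
$$u\not\sim_Hv,\qquad uw_i\sim_Hu,\qquad vw_i\sim_Hv\qquad\text{for all }i.$$
As $\omega$ is not periodic, two of the words $w_i$, say $w$ and $w'$, do not commute.

Let $k\geq2$ and $s=w^kw'^2$. Then $s$ is primitive and contains both digits. Also, $us\sim_Hu$ and $vs\sim_Hv$. Suppose that some $h\in H$ maps $.us^\infty$ to $.vs^\infty$. These numbers are not dyadic. Hence for large $i$ the element $h$ has a pair of branches $us^i\to vt$, where $ts^\infty=s^\infty$. Since $s$ is primitive, $t$ is a power of $s$. Then $u\sim_Hus^i\sim_Hvt\sim_Hv$, a contradiction.

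Thus the orbit of the rational number $.us^\infty$ splits. Different values of $k$ give minimal periods of different lengths, and hence different orbits. The last assertion of the theorem follows from Lemma \ref{lem:stab}.
\end{proof}

\section{Subgroups under which few orbits split}\label{sec:col}

In this section we prove Theorems \ref{thm:sharp} and \ref{thm:index}. All the examples come from one construction.

\subsection{Subgroups defined by colorings}

By an \emph{automaton} we mean a set $S$ of \emph{states}, possibly infinite, in which each state $s$ has two \emph{children} $s\cdot0,s\cdot1\in S$. We write $s\mapsto(s\cdot0,s\cdot1)$, and define $s\cdot w$ for finite words $w$ by reading $w$ from left to right. The \emph{semigroup of the automaton} is
$$\Sigma=\langle S\mid s=(s\cdot0)(s\cdot1)\text{ for all }s\in S\rangle.$$

Let $a,b$ be positive integers. A \emph{coloring with periods $a,b$} is a map $c\colon\B'\to S$ such that $c(uw)=c(u)\cdot w$ for all $u\in\B'$ and all $w$, and such that
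$$c(0^{k+a}1)=c(0^k1),\qquad c(1^{k+b}0)=c(1^k0)\qquad\text{for all }k\geq1.$$
Every word in $\B'$ has exactly one prefix of the form $0^k1$ or $1^k0$ with $k\geq1$. Hence a coloring is specified by any periodic choice of colors for these words.

Consider a tree diagram with at least two pairs of branches, whose first and last pairs are $0^i\to0^{i'}$ and $1^j\to1^{j'}$. Call it \emph{good} if $i\equiv i'\pmod a$, $j\equiv j'\pmod b$, and $c(u)=c(v)$ for each of its other pairs $u\to v$. Expansions of good diagrams are good. It follows that the elements with a good tree diagram form a subgroup $H_c$ of $F$.

Let $J\subseteq(0,1)$ be a non-degenerate closed interval with dyadic endpoints. Subdivide it, from left to right, into intervals $[u_1],\dots,[u_n]$, and let $c(J)=c(u_1)\cdots c(u_n)\in\Sigma$. Any two subdivisions have a common refinement, so $c(J)$ is well defined. For $i,j\geq2$ let $J_{i,j}=[2^{-i},1-2^{-j}]$.

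\begin{lemma}\label{lem:col}
In the following assertions, $i,i',j,j'\geq2$ denote integers with $i\equiv i'\pmod a$ and $j\equiv j'\pmod b$, and $u,v\in\B'$.
\begin{enumerate}
\item The group $\pi(H_c)$ consists of the pairs $(i-i',j-j')$ for which $c(J_{i,j})=c(J_{i',j'})$.
\item Suppose that $J_{i,j}$ is subdivided into three consecutive intervals $I_1,[u],I_2$, and $J_{i',j'}$ into $I_1',[v],I_2'$. If $c(u)=c(v)$ in $S$, and $c(I_1)=c(I_1')$ and $c(I_2)=c(I_2')$ in $\Sigma$, then $u\sim_{H_c}v$.
\item If $u\sim_{H_c}v$, then $c(uw)=c(vw)$ for all sufficiently long words $w$.
\end{enumerate}
In particular, if $\Sigma$ is trivial and $a=b=1$, then $\pi(H_c)=\Z^2$, and $c(u)=c(v)$ implies $u\sim_{H_c}v$.
\end{lemma}

\begin{proof}
An \emph{expansion} of a word over $S$ is obtained by repeatedly replacing a letter with its two children. An expansion is described by a finite binary forest. Taking the union of two forests shows that any two expansions of a word have a common expansion. Hence having a common expansion is a congruence on words, and it is the congruence which defines $\Sigma$.

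It follows that if $c(J)=c(J')$, then $J$ and $J'$ have subdivisions with the same sequence of colors. Matching such subdivisions, and adding the pairs $0^i\to0^{i'}$ and $1^j\to1^{j'}$, gives the good diagrams needed in (1) and (2). Conversely, every element of $H_c$ has a good diagram with $i,i',j,j'\geq2$, and this diagram shows that $c(J_{i,j})=c(J_{i',j'})$.

For (3), take a good diagram of an element with the pair of branches $u\to v$. For all sufficiently long $w$, it has an expansion which contains the pair $uw\to vw$.
\end{proof}

To pass to maximal subgroups we use the following observation.

\begin{lemma}\label{lem:up}
Let $K\leq F$ have finite index, and let $H$ be a proper subgroup of $K$ with $\pi(H)=\pi(K)$. Then $H$ is contained in a maximal subgroup $M$ of $K$ of infinite index. Every orbit of $K$ which splits under $M$ also splits under $H$.
\end{lemma}

\begin{proof}
Since $K$ is finitely generated, some maximal subgroup $M$ contains $H$. If $M$ had finite index, it would contain $H[F,F]=K$. The last assertion is clear.
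\end{proof}

\subsection{Subgroups of finite index}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The group $K$ contains $[F,F]$. Hence it has the same orbits as $F$, and it is the preimage in $F$ of $\pi(K)$. If $\pi(K)$ is rectangular, then $K$ is admissible. By Theorem \ref{thm:general}, some orbit then splits under each maximal subgroup of infinite index.

Assume that $\pi(K)$ is not rectangular, and let $a\Z$ and $b\Z$ be its two coordinate projections. The finite group $(a\Z\times b\Z)/\pi(K)$ is generated by the image of $(a,0)$, and also by the image of $(0,b)$. Hence there are $m\geq2$ and a unit $\lambda\in\Z/m\Z$ such that
$$\pi(K)=\{(ak,bl)\mid k+\lambda l=0\text{ in }\Z/m\Z\}.$$

Let $S=\Z/m\Z$, with $s\mapsto(s-1,1)$. Adding the letters of a word defines a homomorphism from $\Sigma$ onto $\Z/m\Z$. For every positive integer $k\equiv s\pmod m$, the letter $s$ expands to $k$ copies of the letter $1$. Hence two words with the same sum have a common expansion, and we can identify $\Sigma$ with $\Z/m\Z$.

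Let $c(0^k1)=1$ if $a$ divides $k$, and $c(0^k1)=0$ otherwise. Let $c(1^k0)=\lambda$ if $b$ divides $k$, and $c(1^k0)=0$ otherwise. Then
$$c(J_{i,j})=\Bigl\lfloor\frac{i-1}{a}\Bigr\rfloor+\lambda\Bigl\lfloor\frac{j-1}{b}\Bigr\rfloor.$$
By Lemma \ref{lem:col}(1), $\pi(H_c)=\pi(K)$, and so $H_c\leq K$. For $u\in\B'$ we have $c(u0^k)\neq c(u0^{k+1})$ for all $k$. By Lemma \ref{lem:col}(3), $u\not\sim_{H_c}u0$. Hence $H_c$ does not contain $[F,F]$, and $H_c\neq K$.

Suppose that $c(u)=c(v)$. In the notation of Lemma \ref{lem:col}(2), increasing $i$ by $a$ adds $1$ to $c(I_1)$, and increasing $j$ by $b$ adds the unit $\lambda$ to $c(I_2)$. So the hypotheses of that assertion can be met, and $u\sim_{H_c}v$.

Finally, two points in the same orbit of $F$ in $(0,1)$ can be written as $.u\omega$ and $.v\omega$, where $u,v\in\B'$ and $\omega$ has a prefix of the form $w1$. Then $c(uw1)=1=c(vw1)$, so the two points lie in the same orbit of $H_c$. Lemma \ref{lem:up} completes the proof.
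\end{proof}

\subsection{Splitting on a set of small dimension}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $n\geq1$. Consider the automaton with states $y_0,\dots,y_{n+1}$, where
$$y_i\mapsto(y_{i+1},y_0)\quad(0\leq i\leq n),\qquad y_{n+1}\mapsto(y_n,y_1).$$
In $\Sigma$ we have
$$y_n=y_{n+1}y_0=y_ny_1y_0=y_ny_0=y_{n-1}.$$
Multiplying repeatedly on the right by $y_0$ gives $y_n=\dots=y_0$. Then $y_0=y_1y_0=y_0^2$ and $y_{n+1}=y_ny_1=y_0$. Hence $\Sigma$ is trivial.

Give all the words $0^k1$ and $1^k0$ the color $y_0$, and take $a=b=1$. By Lemma \ref{lem:col}, $\pi(H_c)=\Z^2$. No state $s$ satisfies $s\cdot0=s$, so Lemma \ref{lem:col}(3) gives $u\not\sim_{H_c}u0$ for $u\in\B'$. Thus $H_c\neq F$.

For every state $s$ we have $s\cdot1\in\{y_0,y_1\}$. Hence $s\cdot10^k1=y_0$ whenever $0\leq k<n$. So if $\omega$ contains such a word $10^k1$, then $.u\omega$ and $.v\omega$ lie in the same orbit of $H_c$ for all $u,v\in\B'$.

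Consequently, a point whose orbit splits has a binary expansion in which, from some place on, any $n+1$ consecutive digits include at most one $1$. There are at most $(n+2)^k$ words of length $k(n+1)$ with this property. Hence these points lie in a countable union of sets of Hausdorff dimension at most $\log_2(n+2)/(n+1)$. For large $n$ this is less than $\varepsilon$, and we apply Lemma \ref{lem:up}.
\end{proof}

\subsection{Prescribing countably many orbits}

For Theorem \ref{thm:sharp}(2) we need an infinite automaton, which we build in finite stages.

In a \emph{partial automaton}, each state either has two children or is \emph{free} and has none. We view it as a directed graph, with an edge labeled $i$ from $s$ to $s\cdot i$. It is \emph{$N$-definite} if any two paths with the same label of length $N$ end at the same state. It is \emph{definite} if this holds for some $N$.

\begin{lemma}\label{lem:graft}
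Let $\A'$ be a finite $N$-definite partial automaton with two free states $z$ and $z'$. Let $T$ be a finite full binary tree with more than one leaf. Identify the root of $T$ with $z$, and regard its other non-leaf vertices as new states. Identify each leaf $v$ of $T$ either with $z'$, or with the endpoint of a path in $\A'$ labeled $v$. In the second case, call the leaf \emph{special}, and assume that $|v|\geq2N$ and that this endpoint is not free. Then the resulting partial automaton is definite.
\end{lemma}

\begin{proof}
Let $D$ be the height of $T$. Suppose that two paths have the same label of length $3N+2D+2$ and end at different states. Then they are never at the same state at the same time. We consider only the times up to $3N+D+1$. At these times, a path which is at a non-leaf vertex of $T$ is on its way to a special leaf, because $z'$ is free.

This has two consequences. First, two visits of a path to $z$ are at least $2N$ steps apart. Second, if a portion of a path visits $z$ at most at its ends, then its label is the label of a path in $\A'$. To see this, replace the part of the portion inside $T$ by the corresponding part of the path used to attach the special leaf. If the portion ends at $z$, then so does this path in $\A'$.

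If neither path visited $z$ between the times $2N$ and $3N+D$, then both would spend the last $N$ of these steps in $\A'$, and they would meet. So one of them, say the first, is at $z$ at some time $t$ with $2N\leq t\leq3N+D$. The $2N$ letters preceding time $t$ label a path $P$ in $\A'$ which ends at $z$.

Suppose that the second path is at $z$ at a time $t'$ with $t-N<t'<t$. The $N$ letters preceding time $t'$ label a path in $\A'$ which ends at $z$. They also label a subpath of $P$ which ends at a non-free state of $\A'$. This contradicts definiteness.

Hence the second path does not visit $z$ at any time in $(t-N,t]$. The letters between the times $t-N$ and $t+1$ therefore label a path in $\A'$. By definiteness, this path is at $z$ after $N$ steps. Since $z$ is free in $\A'$, it cannot take another step, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
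Let $\Omega$ be the countable set consisting of $0^\infty$, $1^\infty$ and all tails of binary expansions of points of $E$. A \emph{task} is a triple $(s,s',\omega)$, where $s,s'$ are states and $\omega\in\Omega$. It is \emph{fulfilled} if there are finite words $w,w'$ and an infinite word $\eta$ such that
$$\omega=w\eta=w'\eta\qquad\text{and}\qquad s\cdot w=s'\cdot w'.$$

We construct finite definite partial automata $\A_0\subseteq\A_1\subseteq\cdots$. Each $\A_n$ has exactly one free state $z_n$. It also has a distinguished simple cycle $C_n$, with a primitive label of length at least $3$. The only edges of $\A_n$ which end on $C_n$ are those of $C_n$, and some edge leads from $C_n$ to $z_n$.

\medskip
\emph{The first stage.} Let $\A_0$ be given by
\begin{gather*}
\ell\mapsto(\ell,p),\qquad p\mapsto(z_0,r),\qquad r\mapsto(q,r),\qquad q\mapsto(\ell,z_0),\\
e_1\mapsto(e_2,r),\qquad e_2\mapsto(e_3,z_0),\qquad e_3\mapsto(z_0,e_1).
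\end{gather*}
The cycle $C_0$ passes through $e_1,e_2,e_3$ and has label $001$. A path labeled $11$, $0000$, $0100$ or $0101$ ends at $r$, $\ell$, $e_3$ or $z_0$, respectively. Every word of length $7$ contains one of these four words. Hence $\A_0$ is definite.

\medskip
\emph{The inductive step.} Suppose that we are given $\A_n$ and a task $(s,s',\omega)$ with $s,s'\in\A_n$. There are arbitrarily long paths in $\A_n$ which end at $z_n$. By definiteness, the label of a long enough such path, followed by any letter, labels no path in $\A_n$. Choose a primitive word of length at least $3$ which contains this word.

Add a new free state $z_{n+1}$, and a new cycle $C_{n+1}$ labeled by the chosen word. Each state of $C_{n+1}$ needs one more child. Let this child be $z_{n+1}$ for one of them, and $z_n$ for all the others. Call the result $\A'$. A long path which starts on $C_{n+1}$ has a label which cannot be read in $\A_n$. By primitivity, this label determines its initial state. Hence $\A'$ is $N$-definite for some $N$.

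We obtain $\A_{n+1}$ by attaching a tree $T_n$ at $z_n$ as in Lemma \ref{lem:graft}, with $z'=z_{n+1}$. To choose its leaves, read $\omega$ in $\A_n$ from $s$ and from $s'$. Each of the two paths either is infinite or stops at $z_n$.
\begin{enumerate}
\item[(a)] If both paths are infinite, then they meet, by definiteness, and the task is already fulfilled.
\item[(b)] Suppose that both stop, leaving unread the tails $\omega_1$ and $\omega_2$. If $\omega_1=\omega_2$, then the task is already fulfilled. Otherwise, choose prefixes of $\omega_1$ and $\omega_2$ which end at the same position of $\omega$, long enough that neither is a prefix of the other. Make them non-special leaves of $T_n$. Both are identified with $z_{n+1}$, which fulfills the task.
\item[(c)] Suppose that one path stops, leaving unread the tail $\omega_1$, and that the other is infinite. Make a long prefix of $\omega_1$ a special leaf, and identify it with the state reached by the infinite path at the same position of $\omega$. This fulfills the task. The infinite path either stays on $C_n$ forever or is eventually outside $C_n$. In the latter case, take the prefix so long that this state is outside $C_n$.
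\end{enumerate}

Unless Case (c) has already produced a special leaf on $C_n$, we add one. At least three distinct infinite words can be read along $C_n$, so one of them differs from the tails used above. Make a long prefix of it a special leaf, attached at the end of the corresponding path along $C_n$.

If all the chosen prefixes are long enough, then none is a prefix of another, so they are leaves of a finite full binary tree $T_n$. All its other leaves are non-special. We can also assume that the label of the special leaf on $C_n$ contains each digit at least twice. Thus $T_n$ has the following property.
\begin{enumerate}
\item[$(*)$] Exactly one leaf is a state $t_n$ of $C_n$, and at most one other leaf is special. That leaf, if it exists, is a state of $\A_n$ outside $C_n$. The state $z_{n+1}$ occurs as a leaf on each side of $t_n$.
\end{enumerate}

By Lemma \ref{lem:graft}, $\A_{n+1}$ is definite, and it has the other required properties. Only countably many tasks ever arise, so we can arrange that each is treated at some stage. The union $S$ of the $\A_n$ is then an automaton in which every task is fulfilled.

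\medskip
\emph{The semigroup $\Sigma$ of $S$ is a group.} In $\Sigma$ we have $\ell=\ell z_0r=r$. The tasks $(s,\ell,0^\infty)$ and $(s,r,1^\infty)$ show that every state $s$ has an expansion which begins with $\ell$ and an expansion which ends with $r$. Since $(\ell z_0)\ell=\ell$ and $r(z_0r)=r$, the element $\ell z_0$ is a left identity of $\Sigma$ and $z_0r$ is a right identity. Hence $\Sigma$ is a monoid with $1=\ell z_0=z_0r$, and the states $z_0,\ell,r,p,q$ are invertible.

Assume that all the states of $\A_n$ outside $C_n$ are invertible. The invertible element $z_n$ is the product of the leaves of $T_n$. By $(*)$, after canceling at most one invertible factor at an end, this product begins and ends with $z_{n+1}$. Hence $z_{n+1}$ is invertible, and then so is $t_n$. Going backwards around $C_n$, each state of the cycle is a product of two invertible states. The remaining vertices of $T_n$ are products of leaves. Thus all the states of $\A_{n+1}$ outside $C_{n+1}$ are invertible. By induction, $\Sigma$ is a group.

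\medskip
\emph{The group $\Sigma$ is trivial.} The cycle $C_0$ gives $e_1=z_0e_1z_0r=z_0e_1$. Hence $z_0=1$, and so $\ell=r=p=q=1$.

Assume that all the states of $\A_n$ outside $C_n$ are trivial. Expanding a state $s$ of $C_{n+1}$ once around that cycle gives a relation $s=UsV$, where the word $UV$ contains $z_{n+1}$ once and all its other letters are $z_n$. Hence $z_{n+1}=1$. By $(*)$, $t_n=1$. As before, it follows that all the states of $\A_{n+1}$ outside $C_{n+1}$ are trivial. By induction, $\Sigma$ is trivial.

\medskip
\emph{The subgroup.} Give all the words $0^k1$ and $1^k0$ the color $\ell$, and take $a=b=1$. By Lemma \ref{lem:col}, $\pi(H_c)=\Z^2$.

Let $x\in E\cap(0,1)$ and let $y$ lie in its $F$-orbit. Write $x=.u\omega$ and $y=.v\omega$, where $u,v\in\B'$ and $\omega\in\Omega$. The task $(c(u),c(v),\omega)$ is fulfilled. Hence $x=.uw\eta$ and $y=.vw'\eta$, where $c(uw)=c(vw')$. By Lemma \ref{lem:col}, $x$ and $y$ lie in the same orbit of $H_c$. Thus no orbit which meets $E$ splits under $H_c$.

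It remains to check that $H_c\neq F$. Otherwise $01\sim_{H_c}010\sim_{H_c}011$. By Lemma \ref{lem:col}(3), there would be $k$ such that $\ell\cdot0w=\ell\cdot w=\ell\cdot1w$ whenever $|w|\geq k$. Every state reachable from $\ell$ would then be of the form $\ell\cdot w$ with $|w|\leq k$. But the infinitely many states $z_0,z_1,\dots$ are all reachable from $\ell$. Hence $H_c\neq F$, and Lemma \ref{lem:up} completes the proof.
\end{proof}

\end{document}
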